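\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\tG}{\widetilde G}
\newcommand{\tH}{\widetilde H}
\newcommand{\oK}{\overline K}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\id}{\operatorname{id}}

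\begin{document}

\title[McKay correspondence in higher dimensions]{McKay correspondence and tautological bundles in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite subgroup of $\SL_n(\C)$, and let $X$ be the $G$-Hilbert scheme or, more generally, a moduli scheme of stable $G$-constellations. Assume that $X$ is a crepant resolution of $Y=\C^n/G$. We prove that the tautological bundles and the Koszul complexes of Ito and Nakajima are dual bases of the integral Grothendieck groups $K(X)$ and $K^c(X)$ for every $G$ when $n\le5$, and in any dimension when $\dim X\times_YX\le n+3$. For moduli of constellations both bounds are optimal. These results come from a criterion, valid for all $n$, which involves only the self-extensions of graded constellations and requires no orthogonality between different points of $X$.
\end{abstract}

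\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite subgroup of $\SL_n(\C)$ with irreducible representations $\rho_0,\dots,\rho_r$, where $\rho_0$ is trivial. Put $V=\C^n$, $A=\C[V]$ and $Y=V/G$. Fix a homomorphism $\theta\colon R(G)\to\Z$ which vanishes on the regular representation but on none of its other nonzero subrepresentations. Let $M_\theta$ be the scheme parametrising {\it stable $G$-constellations}, that is, $G$-equivariant $A$-modules $E$ such that
\begin{enumerate}
\item $E$ is isomorphic to $\C[G]$ as a representation,
\item $\theta(E')>0$ for every equivariant submodule $0\ne E'\subsetneq E$.
\end{enumerate}
If $\theta(\rho_k)>0$ for all $k\ne0$, this is the $G$-Hilbert scheme. There is a projective morphism $\pi\colon M_\theta\to Y$. We write $X$ for the connected component of $M_\theta$ containing the free orbits, with its scheme structure. We call $X$ {\it crepant\/} if it is nonsingular and $K_X=\pi^*K_Y$.

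The universal family is a vector bundle $\cR=\bigoplus_k\cR_k\otimes\rho_k$ with $\cR_0=\cO_X$. The action of the coordinates gives a Koszul complex
\begin{equation}\label{eq:C}
\cR\longrightarrow V\otimes\cR\longrightarrow\cdots\longrightarrow
{\textstyle\bigwedge^n}V\otimes\cR
\end{equation}
in degrees $0,\dots,n$. Let $S_k$ be the dual of the complex obtained by applying $\Hom_G(\rho_k,-)$ to it. Let $K(X)$ be the Grothendieck group of algebraic vector bundles on $X$, and $K^c(X)$ that of complexes exact away from $\pi^{-1}(0)$. They are paired by the Euler characteristic of the tensor product. In the formulation of Ito and Nakajima \cite{IN}, the McKay correspondence is the assertion
\begin{equation}\label{eq:M}
\text{$\{\cR_k\}_{k=0}^r$ and $\{S_k\}_{k=0}^r$ are dual $\Z$-bases of $K(X)$ and $K^c(X)$.}
\end{equation}

We recall what is known. For the $G$-Hilbert scheme, the part of \eqref{eq:M} concerning $K(X)$ goes back to \cite{GV} when $n=2$, and was conjectured by Reid \cite{Re} for crepant $X$. Ito and Nakajima proved \eqref{eq:M} for $n=2$, and for abelian $G$ when $n=3$. They expected it to persist in higher dimensions under an assumption which they left open. They also noted that smoothness is not enough, the counterexample being $\{\pm1\}\subset\SL_4(\C)$. Bridgeland, King and Reid \cite{BKR} then showed that if
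\begin{equation*}
\dim X\times_YX\le n+1,
\end{equation*}
then $X$ is crepant and $\cR$ defines an equivalence of derived categories, so that \eqref{eq:M} holds. Their argument applies to every $\theta$ \cite{CI}. It covers $n\le3$ and symplectic resolutions, but the inequality fails as soon as $n\ge4$ and a divisor is contracted to a point. Logvinenko \cite{Lo} replaced the inequality by bounds on the loci where different constellations have nonzero Ext groups. The computation of Betti numbers in \cite{Ba,DL} and Kawamata's equivalences for abelian groups \cite{Ka} hold in all dimensions, but they do not concern the tautological bundles.

Write $E_x$ for the constellation given by $x\in X$. We prove the following for an arbitrary $G$ and $\theta$ such that $X$ is crepant (Theorem~\ref{thm:main}).
\begin{itemize}
\item[(A)] {\it The assertion \eqref{eq:M} holds if $n\le5$, and more generally whenever $\dim X\times_YX\le n+3$.}
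\item[(B)] {\it In any dimension, \eqref{eq:M} holds provided that}
\begin{equation}\label{eq:local}
\sum_i\dim\Ext^i_G(E_x,E_x)=2^n\quad\text{for all $x\in X$ fixed by the scalars $\C^*$.}
\end{equation}
\end{itemize}
For the $G$-Hilbert scheme, \eqref{eq:local} is a condition on homogeneous ideals, taken one at a time. When $\dim X\times_YX\le n+2$ we also obtain an equivalence of derived categories (Corollary~\ref{cor:derived}). The two bounds in (A) are optimal (Theorem~\ref{thm:example}):
\begin{itemize}
\item[(C)] {\it For every $n\ge6$ there are $G$ and $\theta$ such that $M_\theta=X$ is crepant, $\dim X\times_YX=n+4$, and the $\cR_k$ are linearly dependent in $K(X)$.}
\end{itemize}

The proofs in \cite{IN,BKR,Lo} show that a certain complex $\cK$ on $X\times X$ resolves the diagonal. This requires $\Ext^*_G(E_x,E_y)=0$ for $x\ne y$. The new point here is that \eqref{eq:M} can be reached without this vanishing. Crepancy alone gives a splitting $\cK\cong\cO_\Delta\oplus\cK'$, and \eqref{eq:local} says that $\cK'$ vanishes near the diagonal. The maps which $\cR$ induces on Hochschild homology factor through the restriction of $\cK$ to the diagonal, so they do not see $\cK'$. This gives $\langle\cR_k,S_l\rangle=\delta_{kl}$. To show that these classes generate, we compute the $\C^*$-equivariant $K$-group of $X\setminus\pi^{-1}(0)$ in two ways and argue by induction on $n$.

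Let us say what is not proved. Unlike \cite{BKR}, we assume that $X$ is crepant, and the example $\{\pm1\}\subset\SL_4(\C)$ shows that this cannot be omitted. The scheme in (C) is not the $G$-Hilbert scheme with its universal family, and we do not know whether a crepant $G$-Hilbert scheme of dimension $n\ge6$ always satisfies \eqref{eq:local}. Nor do we know whether \eqref{eq:local} forces $\cK'=0$ when $n\ge5$.

In \S\ref{sec:moduli} we describe the symmetries and the local structure of $X$. The splitting is constructed in \S\ref{sec:koszul}, and the argument with Hochschild homology is given in \S\ref{sec:trace}. The main theorem is stated and proved in \S\ref{sec:K}, and \S\ref{sec:six} contains the example.

\section{Moduli of constellations}\label{sec:moduli}

We use the following facts about $M_\theta$ (see \cite{Ki} and \cite[\S2]{CI}). It represents the functor of families of stable constellations with a trivialisation of the $G$-invariant part, and such families have no nontrivial automorphisms. The space $\Ext^0_G(E_x,E_y)$ is $\C$ for $x=y$ and zero otherwise. The Zariski tangent space at $x$ is $\Ext^1_G(E_x,E_x)$. Here and below $\Ext_G$ is taken in the category of equivariant $A$-modules. The ring $A^G$ acts on a stable family by scalars, and this defines $\pi$. We put
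\begin{equation*}
F=X\cap\pi^{-1}(0),\qquad X^\circ=X\setminus F.
\end{equation*}
Scalar multiplication on $V$ induces a $\C^*$-action on $X$. Since $\pi$ is projective, $\lim_{t\to0}tx$ exists for every $x$, and $\lim_{t\to\infty}tx$ exists exactly when $x\in F$.

The induction in \S\ref{sec:K} has to keep track of further symmetries.

\begin{Definition}
A {\it symmetry group\/} of $(V,G,\theta)$ is a linear algebraic group $\tG$ whose identity component is a torus, together with a linear action on $V$, not necessarily faithful. We require that $G$, with its given action, is a normal subgroup of $\tG$, and that conjugation by $\tG$ preserves $\theta$. We always write $\Gamma=\tG/G$.
\end{Definition}

Such a group acts on the moduli functor. Hence $\Gamma$ acts on $X$, and $\cR$ is $\tG$-equivariant. If $\tG$ is a symmetry group, so is $\tG\times\C^*$.

Let $H\subset G$ be the stabiliser of a point $v\in V$. Write $V=V^H\oplus V'$ as a representation of $H$, and put $\theta'=\theta\circ\Ind_H^G$. The triple $(V',H,\theta')$ is of the same kind as $(V,G,\theta)$, and we denote its objects by $X'$, $F'$, $\cR'$ and so on. Let
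\begin{equation*}
V_1=\{w\in V\mid G_w\subset H\},\qquad Y_1=V_1/H\subset V^H\times V'/H.
\end{equation*}

\begin{Lemma}\label{lem:slice}
If $X$ is crepant, then so is $X'$, and
\begin{equation*}
X\times_YY_1\cong(V^H\times X')|_{Y_1}.
\end{equation*}
Under this isomorphism $\cR$ is obtained from $\cR'$ by translating along $V^H$ and inducing from $H$ to $G$. These identifications are equivariant for the normaliser of $H$ in any symmetry group.
\end{Lemma}

\begin{proof}
The map $Y_1\to Y$ is \'etale, and $V\times_YY_1=G\times^HV_1$. So induction identifies families of $H$-constellations lying over $Y_1$ with families of $G$-constellations whose map to $Y$ has been lifted to $Y_1$. Submodules correspond, and hence so do the two notions of stability. The linear functions on $V^H$ act by scalars on a stable family of $H$-constellations. Therefore
\begin{equation*}
M_\theta\times_YY_1\cong(V^H\times M_{\theta'})|_{Y_1},
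\end{equation*}
compatibly with universal families and symmetries.

Let $X''\subset M_{\theta'}$ be the closure of the set of free orbits. The open and closed subscheme $X\times_YY_1$ is nonsingular, and free orbits are dense in it. Its underlying set is thus $(V^H\times X'')|_{Y_1}$. At the points of $X''$ over the origin it follows that $M_{\theta'}$ is nonsingular and that the volume form of $V'$ does not vanish. Using the $\C^*$-action, we get the same at all points of $X''$. Hence $X''=X'$, and $X'$ is crepant.
\end{proof}

If $x,y\in X$ correspond to $(v,x')$ and $(v,y')$ with $x',y'\in F'$, the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
\Ext^*_G(E_x,E_y)\cong\Ext^*_H(E_{x'},E_{y'})\otimes{\textstyle\bigwedge^*}V^H.
\end{equation}

From now until the end of \S\ref{sec:K} we assume that $X$ is crepant.

\section{A splitting of the Koszul complex}\label{sec:koszul}

Let $p_1,p_2\colon X\times X\to X$ be the projections. Let $v_1,\dots,v_n$ be a basis of $V$ with dual coordinates $x_1,\dots,x_n$. The complex $\cK$ of \cite[\S4]{IN} is given by
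\begin{equation*}
\cK^{i-n}=\mathcal Hom_G(p_1^*\cR,{\textstyle\bigwedge^i}V\otimes p_2^*\cR),\qquad
d\varphi=\sum_\alpha v_\alpha\wedge(x_\alpha\varphi-\varphi x_\alpha).
\end{equation*}
Its fibre at $(x,y)$ has cohomology $\Ext^i_G(E_x,E_y)$ in degree $i-n$. Since $\bigwedge^nV$ is trivial, transposition gives
\begin{equation}\label{eq:serre}
\Ext^i_G(E_x,E_y)^\vee\cong\Ext^{n-i}_G(E_y,E_x).
\end{equation}
Taking the trace along the diagonal $\Delta$ defines a morphism $\cK\to\cO_\Delta$. We complete it to a triangle
\begin{equation}\label{eq:triangle}
\cK'\longrightarrow\cK\longrightarrow\cO_\Delta\longrightarrow\cK'[1],
\end{equation}
which is equivariant for every symmetry group.

Let $\tG$ be a finite symmetry group. Denote by $D_{\tG}(V)$ and $D_\Gamma(X)$ the unbounded derived dg categories of equivariant quasi-coherent sheaves. A functor is called continuous if it preserves colimits. Continuous functors between these categories are the same as integral kernels, and natural transformations are the same as morphisms of kernels \cite{BFN}. Consider
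\begin{align*}
\Psi&\colon D_{\tG}(V)\to D_\Gamma(X),&\Psi(N)&=(N\otimes_A^L\cR)^G,\\
\Phi&\colon D_\Gamma(X)\to D_{\tG}(V),&\Phi(\mathcal F)&=R\Hom_X(\cR,\mathcal F).
\end{align*}
Both are continuous and preserve bounded complexes of coherent sheaves. The functor $\Psi$ is left adjoint to $\Phi$, with unit and counit
\begin{equation*}
\eta\colon\id\to\Phi\Psi,\qquad\mu\colon\Psi\Phi\to\id.
\end{equation*}
Using the Koszul resolution of $A$ as a bimodule, we see that $\Psi\Phi$ is the functor $Rp_{2*}(\cK\otimes p_1^*-)$, and that $\mu$ comes from $\cK\to\cO_\Delta$.

The next lemma is an instance of a two-sided adjunction with invertible quantum dimension, in the language of Carqueville and Runkel \cite{CR}.

\begin{Lemma}\label{lem:adjoint}
The functor $\Psi$ is also right adjoint to $\Phi$. The unit $\gamma\colon\id\to\Psi\Phi$ and the counit $\varepsilon\colon\Phi\Psi\to\id$ can be chosen so that $\mu\gamma=1$ and $\varepsilon\eta=1$.
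\end{Lemma}

\begin{proof}
The kernel of $\Phi$ is $\cR^\vee$, regarded as a sheaf on $X\times V$. Its support is proper over $V$ and finite over $X$. By Grothendieck duality over $V$, the right adjoint of $\Phi$ has kernel $R\mathcal Hom_{X\times V}(\cR^\vee,\omega_X[n])$. By duality over $X$, this is $\cR\otimes\omega_X\otimes\omega_V^{-1}$. As $X$ is crepant, the form $dx_1\wedge\dots\wedge dx_n$ generates both $\omega_X$ and $\omega_V$. So $\omega_X\otimes\omega_V^{-1}$ is equivariantly trivial, and the right adjoint is $\Psi$.

Let $f\in A^{\tG}$ be a nonzero function vanishing wherever $G$ does not act freely. The functors $\Phi$ and $\Psi$ preserve the full subcategories of objects on which $f$ is invertible. On these, $\Psi$ is descent along a principal $G$-bundle, hence an equivalence. So $\eta$, $\mu$, $\gamma$ and $\varepsilon$ are isomorphisms on such objects.

Suppose first that $\tG=G$. Then $\mu\gamma$ is an endomorphism of $\cO_\Delta$, that is, an element of $H^0(\cO_X)=A^G$. Varying $f$, we see that it has no zero on the free locus. The complement of that locus has codimension at least two, so $\mu\gamma$ is a unit. For general $\tG$, both adjunctions are compatible with restriction from $\tG$ to $G$, and restriction detects isomorphisms. So $\mu\gamma$ is again invertible. We replace $\gamma$ by $\gamma(\mu\gamma)^{-1}$ and change $\varepsilon$ accordingly. Then $\mu\gamma=1$.

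If $f$ is invertible on $N$, the triangle identities give
\begin{equation*}
\Psi(\eta_N)=\mu_{\Psi N}^{-1}=\gamma_{\Psi N}=\Psi(\varepsilon_N)^{-1},
\end{equation*}
so $\varepsilon_N\eta_N=1$. Now $\varepsilon\eta$ is an endomorphism of the identity functor, hence a central element of the skew group algebra $A\rtimes\tG$. Taking $N=(A\rtimes\tG)[1/f]$, we conclude that this element is $1$.
\end{proof}

In particular \eqref{eq:triangle} splits, and $\cK\cong\cO_\Delta\oplus\cK'$. Let $\Sigma\subset X\times X$ be the support of $\cK'$. The derived fibre of $\cO_\Delta$ at $(x,x)$ has dimension $\binom ni$ in degree $i-n$. Hence
\begin{equation}\label{eq:sigma}
(x,y)\notin\Sigma\iff\sum_i\dim\Ext^i_G(E_x,E_y)=
\begin{cases}2^n&\text{if $x=y$},\\0&\text{if $x\ne y$}.\end{cases}
\end{equation}
The set $\Sigma$ is closed, contained in $X\times_YX$, and invariant under the diagonal $\C^*$-action.

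\begin{Definition}
Let $\tG$ be any symmetry group. An element $g\in\Gamma$ is {\it clean\/} if $(x,gx)\notin\Sigma$ for all $x\in X$.
\end{Definition}

\begin{Lemma}\label{lem:clean}
If $(x,gx)\notin\Sigma$ for all $\C^*$-fixed points $x$, then $gt$ is clean for every $t\in\C^*$. In particular, \eqref{eq:local} holds if and only if the identity element is clean.
\end{Lemma}

\begin{proof}
If $(x,gtx)\in\Sigma$ and $x_0=\lim_{s\to0}sx$, then $(x_0,gx_0)\in\Sigma$.
\end{proof}

We shall use the acyclicity lemma of Peskine and Szpiro \cite{PSz} in the following form, as is done with the intersection theorem in \cite{BKR,Lo}. Consider a bounded complex of vector bundles on a nonsingular variety, concentrated in degrees $\ge a$. If it is exact outside a closed subset of codimension $\ge c$, then it has no cohomology in degrees $<a+c$.

\begin{Proposition}\label{prop:bound}
If $\dim X\times_YX\le n+3$, then \eqref{eq:local} holds.
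\end{Proposition}

\begin{proof}
Let $x\in X$. The space $\Ext^i_G(E_x,E_x)$ has dimension $\binom ni$ for $i=0$ by stability, and for $i=1$ because $M_\theta$ is nonsingular at $x$. By \eqref{eq:serre} the same holds for $i=n-1$ and $i=n$. So the derived fibre of $\cK'$ at $(x,x)$ lies in the degrees from $2-n$ to $-2$. Near $(x,x)$ we may therefore represent $\cK'$ by a complex of vector bundles in these degrees. Its support has codimension at least $n-3$, so it has no cohomology in degrees $<-1$. Thus $\cK'$ vanishes near $(x,x)$.
\end{proof}

\section{Traces of functors}\label{sec:trace}

We recall the facts about traces that we need from \cite[\S2.1]{BN}; see also \cite{PS}. A continuous endofunctor $\Theta$ of a compactly generated dg category has a trace $\Tr(\Theta)$. It is a complex of vector spaces, and it depends exactly on $\Theta$. The trace of the identity is the Hochschild chain complex.
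\begin{enumerate}
\item[(T1)] For the derived category of a quotient stack of a variety by a finite group, $\Tr(\Theta)$ is the hypercohomology of the pull-back of the kernel of $\Theta$ to the diagonal of the stack.
\item[(T2)] For continuous functors $P$, $P'$ in opposite directions there are mutually inverse isomorphisms between $\Tr(P'P)$ and $\Tr(PP')$. In the situation of (T1), both sides are the hypercohomology of the tensor product of the two kernels.
\item[(T3)] If $P$ has a continuous right adjoint $P'$, the unit, (T2) and the counit define
\begin{equation*}
P_*\colon\Tr(\id)\to\Tr(P'P)\cong\Tr(PP')\to\Tr(\id).
\end{equation*}
This does not depend on the choice of adjunction, and $(P_1P_2)_*=P_{1*}P_{2*}$. If $P$ is the endofunctor of complexes of vector spaces given by tensoring with a finite-dimensional complex, then $P_*$ is its Euler characteristic.
\end{enumerate}

For a group $\Gamma$ acting on a variety $Z$, let $K_\Gamma(Z)$ be the Grothendieck group of equivariant coherent sheaves. Thus $K^c(X)=K(F)$. We write $\chi(L,N)$ for the alternating sum of the dimensions of the equivariant Ext groups.

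\begin{Theorem}\label{thm:trace}
Let $\tG$ be a finite symmetry group such that all elements of $\Gamma$ are clean. Then $\Phi\Psi$ induces the identity on $K_{\tG}(V)$ and on $K_{\tG}(\{0\})$.
\end{Theorem}

\begin{proof}
The fibre of $\mu\colon\Psi\Phi\to\id$ is the functor $Rp_{2*}(\cK'\otimes^Lp_1^*-)$. On $[X/\Gamma]\times[X/\Gamma]$ its kernel is $\bigoplus_{g\in\Gamma}(1\times g)^*\cK'$. By assumption, this kernel vanishes near the diagonal. So its trace is zero by (T1), and $\Tr(\mu)$ is an isomorphism. Since $\mu\gamma=1$, we get $\Tr(\gamma)\Tr(\mu)=1$.

Let $c\colon\Tr(\Phi\Psi)\to\Tr(\Psi\Phi)$ be the isomorphism of (T2). By Lemma~\ref{lem:adjoint} we can apply (T3) to both functors, and we find
\begin{equation*}
\Phi_*\Psi_*=\bigl(\Tr(\varepsilon)\,c^{-1}\Tr(\gamma)\bigr)\bigl(\Tr(\mu)\,c\,\Tr(\eta)\bigr)
=\Tr(\varepsilon\eta)=1.
\end{equation*}

Let $N$ and $L$ be finitely generated equivariant $A$-modules, with $L$ supported at the origin. The functor $-\otimes N$ from complexes of vector spaces to $D_{\tG}(V)$ is continuous and preserves compact objects. So does the equivariant $R\Hom(L,-)$ in the opposite direction. Hence both have continuous right adjoints. Composing them with $\Phi\Psi$ and using (T3), we obtain
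\begin{equation*}
\chi(L,\Phi\Psi N)=\chi(L,N).
\end{equation*}
By the two adjunctions,
\begin{equation}\label{eq:isometry}
\chi(\Phi\Psi L,N)=\chi(\Psi L,\Psi N)=\chi(L,\Phi\Psi N)=\chi(L,N).
\end{equation}
The Koszul resolution shows that $\chi$ is a perfect pairing between the free groups $K_{\tG}(\{0\})$ and $K_{\tG}(V)$. The theorem follows.
\end{proof}

\section{Dual bases in $K$-theory}\label{sec:K}

We can now state the main theorem.

\begin{Theorem}\label{thm:main}
Let $G$ be a finite subgroup of $\SL_n(\C)$, and suppose that $X$ is crepant. Assume one of the following:
\begin{enumerate}
\item $n\le5$;
\item $\dim X\times_YX\le n+3$;
\item the condition \eqref{eq:local}.
\end{enumerate}
Then $\rho_k\mapsto\cR_k$ is an isomorphism of abelian groups $R(G)\to K(X)$, and the $S_k$ form the dual basis of $K^c(X)$.
\end{Theorem}

Since $\dim X\times_YX\le\max(n,2n-2)$, (1) implies (2). By Proposition~\ref{prop:bound}, (2) implies (3). Note that (2) also holds for $n=6$ unless a divisor is contracted to a point.

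Define integers $a^{(i)}_{kl}$ by $\bigwedge^iV\otimes\rho_l=\bigoplus_ka^{(i)}_{kl}\rho_k$. As in \cite[\S5]{IN}, the theorem relates these numbers to the geometry of $X$.

\begin{Corollary}
Under the assumptions of Theorem~\ref{thm:main} we have
\begin{equation*}
\chi(S_k,S_l)=\sum_{i=0}^n(-1)^ia^{(i)}_{kl},
\end{equation*}
and the Chern characters of the $\cR_k$ form a basis of $H^*(X,\Q)$.
\end{Corollary}

Indeed, the class of $S_k^\vee$ in $K(X)$ is $\sum_{i,l}(-1)^ia^{(i)}_{kl}\cR_l$. The Chern characters are independent by Riemann--Roch, and $\dim H^*(X,\Q)=r+1$ by \cite{Ba}.

\begin{Corollary}\label{cor:derived}
If $X$ is crepant and $\dim X\times_YX\le n+2$, then $\cK$ is a resolution of $\cO_\Delta$, and $\Phi$ and $\Psi$ are inverse equivalences.
\end{Corollary}

This is proved at the end of the section. For the theorem, the remaining task is to show that $\Psi$ is surjective on Grothendieck groups. The following lemma will bound the number of generators. Its first part is a $K$-theoretic form of the window construction of \cite{HL,BFK}, and we give a direct proof. In the rest of this section, varieties are quasi-projective and may be reducible.

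\begin{Lemma}\label{lem:count}
Let $\tG$ be a symmetry group and $T$ a $\Gamma$-variety.

\textup{(1)} There is an isomorphism $K_{\Gamma\times\C^*}(T\times X^\circ)\cong K_\Gamma(T\times X^{\C^*})^{\oplus n}$.

\textup{(2)} Each of $K_\Gamma(T\times F)$ and $K_\Gamma(T\times X)$ has a finite filtration whose associated graded group is a quotient of $K_\Gamma(T\times X^{\C^*})$.

Both are compatible with restriction to invariant open subsets of $T$.
\end{Lemma}

\begin{proof}
Choose a $\Gamma\times\C^*$-equivariant closed embedding of $X$ in $Y\times\mathbb P(W)$, where $W$ is a representation. For $x=(y,[w])\in X$, let $a(x)$ be the least $\C^*$-weight occurring in $w$. Let $b(x)$ be the greatest such weight if $y=0$, and $\infty$ otherwise. For $j\in\Z$ put
\begin{gather*}
Z_j^+=\{a=j\},\qquad Z_j^-=\{b=j\},\qquad Z_j=Z_j^+\cap Z_j^-,\\
X_j=\{a\le j<b\},\qquad U_j=\{a\le j\le b\}.
\end{gather*}
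The fixed locus is the disjoint union of the $Z_j$, and $Z_j^+$ and $Z_j^-$ are the attracting and repelling sets of $Z_j$. By \cite{BB} they are nonsingular, and the limit maps $Z_j^\pm\to Z_j$ are locally trivial with linear $\C^*$-spaces as fibres. The subalgebras generated by the functions of bounded weight factor these maps into equivariant torsors under vector bundles. So pull-back along them is an isomorphism on equivariant $K$-groups \cite[5.4.17]{CG}. The $Z_j^-$ stratify $F$ and the $Z_j^+$ stratify $X$, so (2) follows from the localisation sequence.

The sets $X_j$ and $U_j$ are open, and
\begin{equation*}
X_j=U_j\setminus Z_j^-,\qquad X_{j-1}=U_j\setminus Z_j^+.
\end{equation*}
Moreover $X_j=\emptyset$ for $j\ll0$ and $X_j=X^\circ$ for $j\gg0$. Abbreviate $K_{\Gamma\times\C^*}(T\times-)$ to $\mathbf K(-)$, and put $M=K_\Gamma(T\times Z_j)$. For (1) it suffices to prove
\begin{equation}\label{eq:step}
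\mathbf K(X_j)\cong\mathbf K(X_{j-1})\oplus M^{\oplus n}.
\end{equation}

Let $N^+$ and $N^-$ be the positive and negative parts of the normal bundle of $Z_j$. Let $d_+$ and $-d_-$ be the sums of their weights. These are locally constant on $Z_j$, and the formulas below are read on each $\Gamma$-orbit of components separately. The volume form has weight $n$ and vanishes nowhere, so
\begin{equation*}
d_+-d_-=n.
\end{equation*}
We have $\mathbf K(Z_j^\pm)\cong\mathbf K(Z_j)=M[t^{\pm1}]$. Let $i_\pm\colon M[t^{\pm1}]\to\mathbf K(U_j)$ be the push-forward from $Z_j^\pm$, and let $\res\colon\mathbf K(U_j)\to M[t^{\pm1}]$ be the derived restriction to $Z_j$. By the self-intersection formula, $\res\circ i_\mp$ is multiplication by $\sum_m(-1)^m\bigwedge^m(N^\pm)^\vee$. After multiplying $i_\mp$ by a power of $t$, this is a polynomial $\lambda_\pm$ of degree $d_\pm$. Its constant and leading coefficients are line bundles up to sign, hence invertible.

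Put $M_d=\bigoplus_{0\le m<d}Mt^m$ and $J_\pm=\res^{-1}(M_{d_\pm})$. Multiplication by $\lambda_\pm$ is injective, and division with remainder gives $M[t^{\pm1}]=\lambda_\pm M[t^{\pm1}]\oplus M_{d_\pm}$. Therefore $i_\pm$ is injective, and
\begin{equation*}
\mathbf K(U_j)=\Ima i_-\oplus J_+=\Ima i_+\oplus J_-.
\end{equation*}
The localisation sequence now gives $\mathbf K(X_j)\cong J_+$ and $\mathbf K(X_{j-1})\cong J_-$. Since $J_-\subset J_+$, we have $J_+=J_-\oplus(J_+\cap\Ima i_+)$. Finally $i_+(f)\in J_+$ means $\lambda_-f\in M_{d_+}$, that is, $f\in M_{d_+-d_-}=M_n$. This proves \eqref{eq:step}. All the maps used commute with restriction in $T$.
\end{proof}

Let $T$ be a $\Gamma$-variety and $Z\subset V$ an invariant locally closed subset. The formula $N\mapsto\sum_i(-1)^i\Tor_i^A(N,\cR)^G$ defines a homomorphism
\begin{equation}\label{eq:relative}
\Psi\colon K_{\tG}(T\times Z)\longrightarrow K_\Gamma\bigl(T\times\pi^{-1}(Z/G)\bigr),
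\end{equation}
where the preimage is taken in $X$. It commutes with closed push-forward and with open restriction, both in $T$ and in $Z$. We call $T$ {\it clean\/} if every stabiliser $\Gamma_\tau$, $\tau\in T$, is finite and consists of clean elements. We need the next proposition only when $T$ is a point, but the general case is required for the induction.

\begin{Proposition}\label{prop:span}
If $T$ is clean, then $\Psi\colon K_{\tG}(T)\to K_\Gamma(T\times F)$ is surjective.
\end{Proposition}

\begin{proof}
We use induction on $n$, for all $G$, $\theta$, $\tG$ and $T$ at once. For $n=0$ the map is the identity. Let $n\ge1$.

{\bf Step 1}. We claim that
\begin{equation}\label{eq:punctured}
\Psi\colon K_{\tG\times\C^*}\bigl(T\times(V\setminus0)\bigr)\longrightarrow K_{\Gamma\times\C^*}(T\times X^\circ)
\end{equation}
is surjective. Let $H\subset G$ be the stabiliser of a nonzero vector, and put $U=\{v\ne0\mid G_v=H\}$. The sets $Z=\tG\cdot U$ stratify $V\setminus0$. By the localisation sequence, it is enough to show that \eqref{eq:relative} is surjective for each such $Z$ and for the group $\tG\times\C^*$.

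Let $\tH$ be the normaliser of $H$ in $\tG\times\C^*$. It is a symmetry group of $(V',H,\theta')$, and we put $\Gamma'=\tH/H$. We have $Z=(\tG\times\C^*)\times^{\tH}U$. The kernel $N_G(H)/H$ of $\Gamma'\to\Gamma\times\C^*$ acts freely on $U$. By Lemma~\ref{lem:slice}, up to nilpotents,
\begin{equation*}
\pi^{-1}(Z/G)=(\Gamma\times\C^*)\times^{\Gamma'}(U\times F').
\end{equation*}
The functor $\Psi$ commutes with the \'etale base change $Y_1\to Y$. So the same lemma identifies our map with
\begin{equation*}
\Psi'\colon K_{\tH}(T\times U)\longrightarrow K_{\Gamma'}(T\times U\times F').
\end{equation*}
Since $X'$ is crepant and $\dim V'<n$, it remains to check that the $\Gamma'$-variety $T\times U$ is clean.

Suppose that $h=(g,t)\in\tH$ fixes $(\tau,v)$. Then $g$ lies in the finite group $\tG_\tau$, and $t$ is determined by $tgv=v$. So the stabiliser is finite. Let $x'\in F'$, and let $x\in X$ correspond to $(v,x')$. Then $hx$ corresponds to $(v,hx')$. As $T$ is clean, Lemma~\ref{lem:clean} gives $(x,hx)\notin\Sigma$. By \eqref{eq:kunneth} and \eqref{eq:sigma}, $(x',hx')\notin\Sigma'$. The $\C^*$-fixed points of $X'$ lie in $F'$, so $h$ is clean by Lemma~\ref{lem:clean}. This proves the claim.

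{\bf Step 2}. By noetherian induction on $T$, it suffices to show that any class in $K_\Gamma(T\times F)$ lies in the image of $\Psi$ over some nonempty invariant open subset of $T$. So we may assume that $T$ is nonsingular and that $\Gamma$ permutes its components transitively. Put
\begin{equation*}
L=\varinjlim K_{\tG}(T_1),\qquad\oK(-)=\varinjlim K_\Gamma(T_1\times-),
\end{equation*}
the limits being taken over the nonempty invariant open subsets $T_1\subset T$. We must prove that $\Psi\colon L\to\oK(F)$ is surjective.

The stabilisers are finite, so the stack $[T/\tG]$ is generically a gerbe with finite inertia, and $L$ is the Grothendieck group of coherent sheaves on this gerbe at the generic point. That category is semisimple. Two of its objects admit a nonzero morphism exactly when their fibres at a general closed point $\tau$ do so as representations of $\tG_\tau$. Thus different simple objects have general fibres with no common constituent. It follows that $L$ is free of some finite rank $\ell$, and that a class in $L$ is zero if its general fibres in $R(\tG_\tau)$ are zero.

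Tensoring with $\cR^\vee$ and pushing forward to $T$ defines $\Phi\colon\oK(F)\to L$. Both $\Phi$ and $\Psi$ commute with taking the fibre at a general $\tau$. Theorem~\ref{thm:trace} applies to the symmetry groups $\tG_\tau$, so $\Phi\Psi=1$ on $L$. Hence $\Psi$ embeds $L\cong\Z^\ell$ as a direct summand of $\oK(F)$.

{\bf Step 3}. The source of \eqref{eq:punctured} is $K_{\tG}(T\times\mathbb P(V))\cong K_{\tG}(T)^{\oplus n}$. Passing to the limit in Step 1 and in Lemma~\ref{lem:count}(1), we get a surjection
\begin{equation*}
\Z^{n\ell}\cong L^{\oplus n}\longrightarrow\oK(X^{\C^*})^{\oplus n}.
\end{equation*}
By Step 2 and Lemma~\ref{lem:count}(2), the group $\oK(X^{\C^*})$ has rank at least $\ell$. So the surjection is an isomorphism, and
\begin{equation}\label{eq:fixed}
\oK(X^{\C^*})\cong\Z^\ell.
\end{equation}
By Lemma~\ref{lem:count}(2) again, $\oK(F)$ is generated by $\ell$ elements. It is therefore equal to its direct summand $\Psi(L)\cong\Z^\ell$.
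\end{proof}

\begin{Theorem}\label{thm:equivariant}
Let $\tG$ be a finite symmetry group such that all elements of $\Gamma$ are clean. Then
\begin{equation*}
\Psi\colon K_{\tG}(V)\to K_\Gamma(X)\quad\text{and}\quad\Psi\colon K_{\tG}(\{0\})\to K_\Gamma(F)
\end{equation*}
are isomorphisms, with inverse $\Phi$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:trace}, $\Phi$ is a left inverse of both maps. Apply Proposition~\ref{prop:span} with $T$ a point, so that $\ell$ is the rank of $R(\tG)$. It shows that the second map is surjective. By \eqref{eq:fixed} and Lemma~\ref{lem:count}(2), the group $K_\Gamma(X)$ is generated by $\ell$ elements. So it equals its direct summand $\Psi(K_{\tG}(V))\cong\Z^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume \eqref{eq:local}. By Lemma~\ref{lem:clean}, Theorem~\ref{thm:equivariant} applies with $\tG=G$. Regard $\rho_k^\vee$ as an $A$-module supported at the origin. Comparing its Koszul resolution with \eqref{eq:C}, we have
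\begin{equation*}
\Psi(A\otimes\rho_k^\vee)=\cR_k,\qquad\Psi(\rho_k^\vee)=S_k^\vee[n].
\end{equation*}
So the $\cR_k$ form a basis of $K(X)$. The $S_k^\vee$ form a basis of $K^c(X)$, and hence so do their duals $S_k$. By \eqref{eq:isometry},
\begin{equation*}
\langle\cR_l,S_k\rangle=\chi(S_k^\vee,\cR_l)=(-1)^n\chi(\rho_k^\vee,A\otimes\rho_l^\vee)=\delta_{kl}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:derived}]
By stability and \eqref{eq:serre}, all derived fibres of $\cK'$ lie in the degrees from $1-n$ to $-1$. Its support has codimension at least $n-2$. By the acyclicity lemma, $\cK'=\mathcal H[1]$ for a $\C^*$-equivariant coherent sheaf $\mathcal H$.

Suppose that $\mathcal H\ne0$. Its support is projective over $Y$. Let $\Theta$ be the functor with kernel $\cK'$, and let $\mathcal L$ be a sufficiently ample $\C^*$-equivariant line bundle on $X$. Then
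\begin{equation*}
N=\Phi\bigl(\mathcal L\otimes\Theta(\mathcal L)\bigr)[-1]
=H^0\bigl(X\times X,\mathcal H\otimes p_1^*\mathcal L\otimes p_2^*(\mathcal L\otimes\cR^\vee)\bigr)
\end{equation*}
is a nonzero finitely generated graded $A$-module. Its class in $K_{\C^*}(V)=\Z[t^{\pm1}]$ is $(1-t)^n$ times its Hilbert series, hence nonzero.

Let $C_d\subset\C^*$ be the subgroup of order $d$. By Proposition~\ref{prop:bound} and Lemma~\ref{lem:clean}, Theorem~\ref{thm:equivariant} applies to $G\times C_d$. So $\Theta=\Psi\Phi-1$ is zero on $K_{C_d}(X)$, and the class of $N$ vanishes in $K_{C_d}(V)=\Z[t]/(t^d-1)$. This holds for every $d$, which is a contradiction.

Thus $\cK'=0$ and $\mu$ is an isomorphism. By the triangle identity, so is $\Psi(\eta)$. Since $\varepsilon\eta=1$, the functor $\Psi$ kills no nonzero object. Hence $\eta$ is an isomorphism too.
\end{proof}

\section{A $6$-dimensional example}\label{sec:six}

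In this section we show that the bounds in Theorem~\ref{thm:main}(1),(2) cannot be raised. Let
\begin{equation*}
G=\langle\operatorname{diag}(\zeta,\zeta,\zeta,\zeta^4,\zeta^4,\zeta^4)\rangle\subset\SL_6(\C),
\qquad\zeta=\exp(2\pi\sqrt{-1}/15),
\end{equation*}
and denote the coordinates by $x_1,x_2,x_3,y_1,y_2,y_3$. We label the characters by $k\in\Z/15$ in such a way that $x_i$ has label $1$ and $y_j$ has label $4$. Put
\begin{equation*}
\theta(\rho_0)=-34,\qquad\theta(\rho_{11})=\theta(\rho_{14})=-1,\qquad\theta(\rho_k)=3\quad\text{otherwise}.
\end{equation*}
These fifteen numbers have sum zero, and no nonempty proper subset of them does. The choice is suggested by \cite{CI}, where crossing certain walls twists a tautological bundle by a compact divisor. We start from the $G$-Hilbert scheme and cross two such walls.

\begin{Theorem}\label{thm:example}
Let $n\ge6$, and let $G$ act on $\C^n=\C^6\oplus\C^{n-6}$, trivially on the second summand. Then $M_\theta=X$ is crepant, $\dim X\times_YX=n+4$, and the bundles $\cR_k$ are linearly dependent in $K(X)$.
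\end{Theorem}

The trivial summand only multiplies $M_\theta$ and $Y$ by $\C^{n-6}$, so we take $n=6$.

\subsection{Fixed points}
Choose a basis $\{e_k\}$ of eigenvectors in a constellation. The $x_i$ send $e_k$ to multiples of $e_{k+1}$, and we collect the coefficients in a vector $b_k\in\C^3$. Likewise the $y_j$ send $e_k$ to multiples of $e_{k+4}$, with coefficients $c_k\in\C^3$. The coordinates commute if and only if
\begin{equation}\label{eq:relations}
b_k\wedge b_{k+1}=0,\qquad c_k\wedge c_{k+4}=0,\qquad b_k\otimes c_{k+1}=b_{k+4}\otimes c_k
\end{equation}
for all $k$. From the values of $\theta$, stability is equivalent to the two conditions
\begin{enumerate}
\item[(S1)] $Ae_0$ contains $e_k$ for all $k\ne11,14$,
\item[(S2)] neither $e_{11}$ nor $e_{14}$ is killed by all six coordinates.
\end{enumerate}
The situation is symmetric under permutations of the $x_i$ and of the $y_j$. It is also symmetric under exchanging the $x_i$ with the $y_i$, which multiplies labels by $4$ and so swaps $11$ and $14$.

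Define two open subsets of $M_\theta$ by requiring the following vectors to have nonzero first coordinate:
\begin{align*}
U_{\mathrm I}&\colon\quad b_k\ \ (k\ne3,7,10,13,14),\qquad c_k\ \ (k\ne7,10,11,12,13);\\
U_{\mathrm{II}}&\colon\quad b_k\ \ (k\ne13).
\end{align*}
In either case these requirements imply (S1) and (S2).

\begin{Lemma}
The images of $U_{\mathrm I}$ and $U_{\mathrm{II}}$ under the above symmetries cover $M_\theta$.
\end{Lemma}

\begin{proof}
These open sets are invariant under the torus $(\C^*)^6$, and every orbit closure contains a fixed point. So it suffices to consider a fixed point. There $Ae_0=A/I$ for a monomial ideal $I$. The monomials outside $I$ have different labels, so we may assume that they involve only $x=x_1$ and $y=y_1$.

Suppose that $x,y\notin I$. Then $x^4,y^4,x^3y^3\in I$. The other monomials $x^iy^j$ with $0\le i,j\le3$ carry each label exactly once. Those with labels $11$ and $14$ are $x^3y^2$ and $x^2y^3$. They are killed in $A/I$ by all coordinates, so they lie in $I$ by (S2). The remaining thirteen lie outside $I$ by (S1). We have $b_3=0$ and $c_0\ne0$, so the relation
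\begin{equation}\label{eq:fourteen}
b_{14}\otimes c_0=b_3\otimes c_{14}
\end{equation}
gives $b_{14}=0$. By (S2) and \eqref{eq:relations}, $c_{14}$ is a nonzero multiple of $c_3$. Symmetrically, $b_{11}$ is a nonzero multiple of $b_{12}$. So the point lies in $U_{\mathrm I}$.

Otherwise we may assume that $y\in I$. Then $x^{13}\notin I$ by (S1). Now $c_0=0$ and $b_3\ne0$, so \eqref{eq:fourteen} gives $c_{14}=0$. Thus $b_{14}$ is a nonzero multiple of $b_0$, and the point lies in $U_{\mathrm{II}}$.
\end{proof}

\subsection{Smoothness}
The following computations are valid for families over any ring, so they determine the scheme structure.

On $U_{\mathrm I}$ the twenty distinguished arrows form a connected graph. Its cycles are generated by the six commuting squares starting at $k=0,1,2,4,5,8$. So, keeping $e_0$ fixed, there is a unique basis in which all twenty first coordinates are $1$. By \eqref{eq:relations}, the distinguished $b_k$ are then equal to one vector $b=(1,*,*)$, and the distinguished $c_k$ to one vector $c=(1,*,*)$. The first two relations make the other $b_k$ and $c_k$ multiples of $b$ and $c$. The third relation is then equivalent to
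\begin{gather*}
b_3=b_7=b_{10}=b_{14}=ub,\qquad c_7=uc,\\
c_{10}=c_{11}=c_{12}=c_{13}=vc,\qquad b_{13}=vb,
\end{gather*}
with arbitrary scalars $u$ and $v$. Hence $U_{\mathrm I}\cong\C^6$. On free orbits its coordinates are
\begin{equation*}
x_2/x_1,\quad x_3/x_1,\quad y_2/y_1,\quad y_3/y_1,\quad u=x_1^4/y_1,\quad v=y_1^4/x_1.
\end{equation*}

On $U_{\mathrm{II}}$ we normalise in the same way, so that $b_k=b=(1,*,*)$ for $k\ne13$. The relations become
\begin{equation*}
b_{13}=wb,\qquad c_{14}=c_0=\dots=c_9=c,\qquad c_{10}=\dots=c_{13}=wc,
\end{equation*}
with $w$ an arbitrary scalar and $c$ an arbitrary vector. Hence $U_{\mathrm{II}}\cong\C^6$, with coordinates
\begin{equation*}
x_2/x_1,\quad x_3/x_1,\quad w=x_1^{15},\quad y_1/x_1^4,\quad y_2/x_1^4,\quad y_3/x_1^4.
\end{equation*}

Thus $M_\theta$ is nonsingular and irreducible. In each chart the coordinates are independent Laurent monomials with product $x_1x_2x_3y_1y_2y_3$. So the wedge product of their differentials is a nonzero constant times the volume form of $V$, and $M_\theta=X$ is crepant. The singularity of $Y$ is isolated and $F$ contains the divisor $w=0$. Therefore $\dim X\times_YX=10$.

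\subsection{A linear relation}
Write $p=\cR_1$ and $q=\cR_4$. Let
\begin{equation*}
\Pi=\bigl(\{0,1,2,3\}^2\setminus\{(3,3),(3,2),(2,3)\}\bigr)\cup\{(3,-1),(-1,3)\}.
\end{equation*}
The map $(i,j)\mapsto i+4j$ is a bijection from $\Pi$ to $\Z/15$. On $U_{\mathrm I}$ the normalised frame of $\cR_{i+4j}$ is $x_1^iy_1^je_0$. The nine charts of type I cover the complement of a subset of codimension three. Comparing transition functions, we obtain
\begin{equation*}
\cR_{i+4j}\cong p^iq^j\qquad\text{for $(i,j)\in\Pi$}.
\end{equation*}

Put $P=(1-p)^3$ and $Q=(1-q)^3$ in $K(X)$. The section $(b_0,c_0)$ of $p^{\oplus3}\oplus q^{\oplus3}$ vanishes nowhere, so its Koszul complex gives $PQ=0$. The local sections $u\,e_4\otimes e_1^{-4}$ on the charts of type I glue, and they extend to a section $s$ of $qp^{-4}$ on $X$. In the normalised frame of $U_{\mathrm{II}}$ it equals $1$. Hence $s$ does not vanish where $c_0$ does, and the Koszul complex of $(c_0,s)$ gives $Q\,(p^3q^{-1}-p^{-1})=0$. Adding $p^{-1}PQ=0$, and then using the symmetry, we find
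\begin{equation*}
Q\,(p^3q^{-1}-3+3p-p^2)=0,\qquad P\,(p^{-1}q^3-3+3q-q^2)=0.
\end{equation*}
The terms with exponents outside $\Pi$ are $p^2q^3-p^3q^2$ in the first relation and $p^3q^2-p^2q^3$ in the second. So the sum of the two is a linear relation among the $\cR_k$. The coefficient of $\cR_{14}=p^3q^{-1}$ in it is $1$. This completes the proof of Theorem~\ref{thm:example}.

\end{document}
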